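\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\A{{\mathbf A}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frn{\mathfrak{n}}
\def\fru{\mathfrak{u}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Limits of thresholds via the Nullstellensatz]
{Limits of log canonical thresholds via the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
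Let $\cT_n$ be the set of log canonical thresholds of proper ideals on
smooth $n$-dimensional varieties. We give a short proof of the theorem
of de Fernex and Musta\c{t}\u{a} that $\cT_n$ is closed and that its
points of accumulation from above form the set $\cT_{n-1}$. The proof
uses no ultraproducts, generic limits, or formal power series. It
applies the Nullstellensatz to two ideals on a finite-dimensional space
of Taylor polynomials. The same argument gives Koll\'ar's refinement
that every accumulation point of $\cT_n$ lies in $\cT_{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. For
$n\geq 0$, consider the set of rational numbers
$$
\cT_n:=\{\lct(\fra)\mid X\text{ a smooth variety over }k,\ \dim X=n,\
\fra\subsetneq\cO_X\}.
$$
The zero ideal is allowed, and has threshold $0$. Thus $\cT_0=\{0\}$,
and taking products with $\A^1$ shows that $\cT_{n-1}\subseteq\cT_n$.

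Two conjectures have guided the study of these sets. Shokurov's ACC
Conjecture \cite{Sho} rules out strictly increasing sequences in
$\cT_n$, and a conjecture of Koll\'ar \cite{Kol1} identifies the limits
of the strictly decreasing ones. Our purpose is to give a simple proof
of the following results of de Fernex and Musta\c{t}\u{a} \cite{dFM},
the last of which settles Koll\'ar's conjecture for smooth varieties.

\begin{theorem}\label{main1}
Each $\cT_n$ is a closed subset of $\R$.
\end{theorem}

\begin{corollary}
A convergent sequence in $\cT_n$ has a rational limit.
\end{corollary}

\begin{theorem}\label{main2}
If $n\geq 1$, then a real number is a point of accumulation from above
of $\cT_n$ if and only if it belongs to $\cT_{n-1}$.
\end{theorem}

The proof in \cite{dFM} uses an ultrafilter to turn a sequence of ideals
into an ideal of formal power series over a larger field. Koll\'ar
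\cite{Kol2} replaced the ultrafilter by his generic limits. With the
help of \cite{BCHM}, he also showed that \emph{all} accumulation points
are thresholds in dimension $n-1$ (he states his results for principal
ideals). De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM1} then removed
the use of \cite{BCHM} and proved the ACC Conjecture for $\cT_n$; see
\cite{Tot} for an exposition. Each of these proofs constructs a limit
ideal, compares its threshold with those of the sequence, and descends
from power series over the large field to polynomials over $k$. This
requires a theory of thresholds on $\Spec K[[x_1,\dots,x_n]]$, based on
resolution for excellent schemes \cite{Tem}. The versions of the
conjectures for singular varieties were proved in \cite{HMX}, using the
Minimal Model Program.

The proof below constructs no limit object, and takes place on smooth
varieties over $k$. Apart from Hironaka's theorem and standard facts
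about log resolutions, it uses two textbook properties of multiplier
ideals, the Restriction Theorem and the Summation Theorem. It gives
Koll\'ar's refinement at no extra cost.

Here is the idea. View $\A^n$ as a family of hyperplanes, parametrized
by a coordinate $t$. Taking Taylor polynomials of the generators of
$\fra$ along these hyperplanes gives a map $\phi$ from $\A^n$ to a fixed
affine space $S$, whose points represent ideals in $n-1$ variables. We
construct ideals $I_\lambda$ on $S$ with two properties, up to a small
error in $\lambda$: the pull-back $\phi^{-1}(I_\lambda)$ lies in the
multiplier ideal $\cJ(\fra^\lambda)$, and it contains a fixed power of
$t$ when $\lambda<\lct_0(\fra)$. The zero set of $I_\lambda$ does not
change as $\lambda$ moves in a gap of $\cT_{n-1}$. If $\lct_0(\fra)$
lies in such a gap, the Nullstellensatz therefore puts a fixed power of
$t$ in $\cJ(\fra^\lambda)$ for some $\lambda$ \emph{above} the
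threshold. It follows that $\lct_0(\fra)=\lct_0(\fra+\frm^\ell)$, with
$\frm$ the ideal of the origin and $\ell$ fixed. This leaves only
finitely many possible values.

The comparison of $\fra$ with $\fra+\frm^\ell$, and the use of
finiteness in bounded families, are taken from \cite{dFM}. The Summation
Theorem was already used to control truncations in \cite{dFEM2}. To make
the error in $\lambda$ small we pass to a high fiber power, a device
that goes back to Viehweg \cite{Vie}. Lemma~\ref{fiber} is a version of
the known behavior of log canonical pairs under fiber products (compare
\cite{Park}). To our knowledge, the ideals $I_\lambda$ and their
application to this problem are new.

We recall what we need about multiplier ideals in \S 2, and prove two
standard facts about the sets $\cT_n$ in \S 3. The main argument is in
\S 4, and \S 5 contains two comments on it.

\section{Multiplier ideals on smooth varieties}

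Our reference for this section is \cite[Chapter~9]{Laz}. The results
there are stated over $\mathbf C$, and hold over $k$ by the Lefschetz
principle. All exponents are nonnegative rational numbers. We write
$g^{-1}(\fra)$ for the ideal generated by the pull-back of $\fra$ under
a morphism $g$.

Let $\fra$ be a nonzero ideal on a smooth variety $X$. A \emph{divisor
over} $X$ is a prime divisor $E$ on a smooth variety $Y$ that is proper
and birational over $X$. Its \emph{center} is its image in $X$, and its
\emph{log discrepancy} is $A(E):=1+\ord_E(K_{Y/X})$. The stalk of the
multiplier ideal $\cJ(\fra^\lambda)$ at a point $P$ consists of those
$h\in\cO_{X,P}$ such that
\begin{equation}\label{defJ}
\ord_E(h)+A(E)>\lambda\cdot\ord_E(\fra)
\end{equation}
for every $E$ whose center contains $P$. The threshold $\lct_P(\fra)$ is
the minimum of $A(E)/\ord_E(\fra)$ over the same divisors, and
$\lct(\fra)=\min_P\lct_P(\fra)$. In both definitions it suffices to
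consider the divisors on one log resolution of $\fra$. We put
$\lct_P(\fra)=\infty$ if $\fra$ does not vanish at $P$. For the zero
ideal, all thresholds and multiplier ideals are zero. In every case,
$\cJ(\fra^\lambda)$ vanishes at $P$ if and only if
$\lambda\geq\lct_P(\fra)$.

The following properties can be read off from a log resolution.
\begin{enumerate}
\item[a)] The ideal $\cJ(\fra^\lambda)$ grows with $\fra$, and shrinks
as $\lambda$ grows.
\item[b)] If $g$ is a smooth morphism, then
$\cJ(g^{-1}(\fra)^\lambda)=g^{-1}(\cJ(\fra^\lambda))$.
\item[c)] If $\frn$ defines a smooth subvariety of codimension
$e\geq 1$, then $\cJ((\frn^d)^{e/d})=\frn$ for every $d\geq 1$.
\item[d)] Let $X\to Z$ be a dominant morphism of smooth varieties, and
let $E_i$ be the divisors with $\ord_{E_i}(\fra)>0$ on a log resolution
of $\fra\neq 0$. The fiber $X_z$ over a general $z\in Z$ is smooth, and
$$
\lct(\fra\cdot\cO_{X_z})=
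\min\{A(E_i)/\ord_{E_i}(\fra)\mid E_i\text{ dominates }Z\}.
$$
\end{enumerate}
In d), the left-hand side is the minimum over the components of $X_z$.
The formula holds because, by generic smoothness, the log resolution
restricts to a log resolution on a general fiber, with the same
multiplicities and discrepancies.

We also use two consequences of the Kawamata--Viehweg Vanishing Theorem.

\begin{theorem}[Restriction Theorem, {\cite[\S 9.5.A]{Laz}}]\label{restr}
If $X'\subseteq X$ is a smooth closed subvariety and
$\fra\cdot\cO_{X'}\neq 0$, then
$\cJ((\fra\cdot\cO_{X'})^\lambda)\subseteq\cJ(\fra^\lambda)\cdot\cO_{X'}$.
\end{theorem}

\begin{theorem}[Summation Theorem, \cite{Mus}, {\cite[Theorem~9.5.26]{Laz}}]
If $\fra$ and $\frb$ are nonzero ideals on $X$, then
$$
\cJ((\fra+\frb)^\lambda)\subseteq
\sum_{\alpha+\beta=\lambda}\cJ(\fra^\alpha)\cdot\cJ(\frb^\beta).
$$
\end{theorem}

If $\alpha+\beta\geq\lambda_1+\lambda_2$, then $\alpha\geq\lambda_1$ or
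$\beta\geq\lambda_2$. Induction on $s$ therefore gives the only form of
the Summation Theorem that we need: if
$\lambda\geq\lambda_1+\dots+\lambda_s$, then
\begin{equation}\label{sum}
\cJ\big((\fra_1+\dots+\fra_s)^\lambda\big)\subseteq
\cJ(\fra_1^{\lambda_1})+\dots+\cJ(\fra_s^{\lambda_s}).
\end{equation}
This remains true if some $\fra_i$ are zero, since these can be omitted.

\section{Sets of log canonical thresholds}

Both facts in this section are well known, and we include their short
proofs. Let $\frm=(x_1,\dots,x_n)\subset k[x_1,\dots,x_n]$.

\begin{proposition}\label{poly}
If $n\geq 2$ and $c\in\cT_n\smallsetminus\cT_{n-1}$, then
$c=\lct_0(\fra)$ for a nonzero ideal $\fra\subseteq\frm$ generated by
$n+1$ polynomials.
\end{proposition}

\begin{proof}
Write $c=\lct(\frb)$ for an ideal $\frb$ on a smooth $n$-dimensional
variety $X$. Since $0\in\cT_{n-1}$, we have $\frb\neq 0$. Choose $E$ on
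a log resolution with $c=A(E)/\ord_E(\frb)$. If the center of $E$ had
positive dimension, then after shrinking $X$ we could find a morphism
$X\to\A^1$ that is nonconstant on it, and d) would give $c\in\cT_{n-1}$.
Hence the center is a point $P$, with ideal $\frm_P$.

Let $\ell=\ord_E(\frb)$. The ideal $\frb+\frm_P^\ell$ contains $\frb$
and has the same order along $E$, so its threshold at $P$ is $c$. Local
coordinates at $P$ give an \'etale map to $\A^n$ and an isomorphism
$k[x_1,\dots,x_n]/\frm^\ell\simeq\cO_X/\frm_P^\ell$. Thus near $P$, the
ideal $\frb+\frm_P^\ell$ is the pull-back of an ideal
$\frb'\subseteq\frm$, and $\lct_0(\frb')=c$ by b).

Finally, let $Y$ be a log resolution of $\frb'$. The generators of
$\frb'$ generate the line bundle $\frb'\cdot\cO_Y$. As $\dim Y=n$, so do
$n+1$ general linear combinations of them. We take $\fra$ to be the
ideal generated by these combinations.
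\end{proof}

\begin{proposition}\label{finite}
For fixed $n,\ell\geq 1$, the number $\lct_0(\fra+\frm^\ell)$ takes
finitely many values as $\fra\subseteq\frm$ runs over the ideals
generated by $n+1$ polynomials.
\end{proposition}

\begin{proof}
We may take the generators of degree $<\ell$, so the ideals
$\fra+\frm^\ell$ form a family over an affine space. They vanish only at
the origin, hence $\lct_0=\lct$ for each of them. If $Z$ is an
irreducible closed subset of the parameter space, then d), applied to
$Z_{\rm reg}\times\A^n\to Z_{\rm reg}$, shows that the threshold is
constant on a dense open subset of $Z$. We conclude by Noetherian
induction.
\end{proof}

\section{Limits of log canonical thresholds via Taylor polynomials}

Fix $n\geq 2$ and a rational number $\epsilon>0$. We write
$X=\A^n=\A^1\times V$, where $V=\A^{n-1}$, with coordinates $t=x_n$ and
$x=(x_1,\dots,x_{n-1})$. We make the following choices, in this order:
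\begin{enumerate}
\item[1)] an integer $d\geq 2(n-1)/\epsilon$;
\item[2)] the vector space $S$ of tuples
$\sigma=(\sigma_0,\dots,\sigma_n)$ of polynomials on $V$ of degree $<d$,
regarded as an affine space;
\item[3)] an integer $r\geq 2\dim(S)/\epsilon$.
\end{enumerate}
A tuple $f=(f_0,\dots,f_n)$ of polynomials on $X$, of arbitrary degrees,
defines a morphism $\phi_f\colon X\to S$. It sends $(t,x)$ to the part
of degree $<d$ in $y$ of the tuple $f(t,x+y)$. Our main tool is the next
proposition, in which it is essential that the ideals $I_\lambda$ do not
depend on $f$.

\begin{proposition}\label{key}
There are ideals $I_\lambda\subseteq\cO(S)$, for $\lambda\in\Q_{>0}$,
such that the following hold for every tuple $f$, with
$\fra=(f_0,\dots,f_n)$.
\begin{enumerate}
\item[i)] $\phi_f^{-1}(I_{\lambda+\epsilon})\subseteq\cJ(\fra^\lambda)$.
\item[ii)] If $\lambda<\lct_0(\fra)$, then
$t^{r-1}\in\phi_f^{-1}(I_\lambda)\cdot\cO_{X,0}$.
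\end{enumerate}
\end{proposition}

Part ii) requires a lemma on the $r$-fold fiber product
$X_r=\A^1\times V^r$ of $X$ over the $t$-line. Let
$p_1,\dots,p_r\colon X_r\to X$ be the projections.

\begin{lemma}\label{fiber}
Let $\fra$ be an ideal on $X$, and put $\frb=\sum_jp_j^{-1}(\fra)$. If
$\lambda<\lct_0(\fra)$, then $t^{r-1}$ lies in the stalk of
$\cJ(\frb^{r\lambda})$ at the origin.
\end{lemma}

\begin{proof}
Choose a number $c$ with $\lambda<c\leq\lct_0(\fra)$. Let
$\pi\colon Y\to X$ be a log resolution of $t\cdot\fra$. Let
$\Delta=\sum_iE_i$ be the union of its exceptional locus and the zero
locus of $t\cdot\fra$ on $Y$, and put $\Omega=\Omega^1_Y(\log\Delta)$.

Each point of $\pi^{-1}(0)$ lies on some $E_i$ with $\ord_{E_i}(t)>0$.
This integer is the residue of $dt/t$ along $E_i$, and it is nonzero in
$k$. Hence the section $dt/t$ of $\Omega$ has no zero on $\pi^{-1}(0)$.
Since $\pi$ is proper, it has no zero over some open neighborhood $U$ of
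$0$. After shrinking $U$, we also have
$A(E_i)\geq c\cdot\ord_{E_i}(\fra)$ for all $E_i$ meeting
$\pi^{-1}(U)$.

Put $dx=dx_1\wedge\dots\wedge dx_{n-1}$. As a section of
$\wedge^n\Omega$, the form $dt\wedge dx$ has divisor $\sum_iA(E_i)E_i$.
At every (not necessarily closed) point $\xi\in\pi^{-1}(U)$, the form
$dt/t$ is part of a basis of $\Omega_\xi$. If the $z_i$ are local
equations of the $E_i$ through $\xi$, we can therefore write
\begin{equation}\label{local}
dt\wedge dx=h\cdot\frac{dt}{t}\wedge\omega,
\qquad h=\prod_iz_i^{A(E_i)},\quad\omega\in\wedge^{n-1}\Omega_\xi.
\end{equation}

Now let $F$ be a divisor over $X_r$ whose center contains the origin,
and let $R$ be its valuation ring. Each $p_j$ induces a dominant map
$\Spec R\to U$, which lifts to $Y$ by properness. We pull back
(\ref{local}) along this lift, taking for $\xi$ the image of the closed
point, and get
$$
dt\wedge p_j^*(dx)=\frac{h_j}{t}\,dt\wedge\omega_j.
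$$
Since $\fra\cdot\cO_{Y,\xi}$ is generated by
$\prod_iz_i^{\ord_{E_i}(\fra)}$, we have
$$
\ord_F(h_j)\geq c\cdot\ord_F(p_j^{-1}(\fra))\geq c\cdot\ord_F(\frb).
$$
Replacing the factors $p_j^*(dx)$ one at a time gives
$$
dt\wedge p_1^*(dx)\wedge\dots\wedge p_r^*(dx)=
\frac{h_1\cdots h_r}{t^{r-1}}\cdot
\Big(\frac{dt}{t}\wedge\omega_1\wedge\dots\wedge\omega_r\Big).
$$
The left-hand side has order $A(F)-1$ along $F$. Each $\Omega_\xi$ is
generated by forms $dg/g$, with $g$ a nonzero rational function, and the
pull-back of such a form has at most a logarithmic pole along $F$. Hence
the top form in parentheses has at most a simple pole along $F$. We
conclude that
$$
\ord_F(t^{r-1})+A(F)\geq rc\cdot\ord_F(\frb).
$$
The left-hand side is positive and $c>\lambda$, so it is strictly larger
than $r\lambda\cdot\ord_F(\frb)$. This is condition (\ref{defJ}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
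Write the points of $S\times V^r$ as $(\sigma,y)$, with
$y=(y_1,\dots,y_r)$. Let $\frn$ be the ideal generated by the $r(n-1)$
coordinates of $y$. We put
$$
\frc:=\big(\sigma_i(y_j)\mid 0\leq i\leq n,\ 1\leq j\leq r\big)+\frn^d,
\qquad
I_\lambda:=\cJ(\frc^{r\lambda})\cdot\cO_{S\times\{0\}}.
$$

Given $f$, consider $W=X\times S\times V^r$, with points $(t,x,u,y)$.
Let $\fru$ be the ideal of $\{u=0\}$, and write again $\frn$ for the
ideal of $\{y=0\}$. Define $\psi\colon W\to S\times V^r$ and
$q_j\colon W\to X$ by
$$
\psi(t,x,u,y)=(\phi_f(t,x)+u,\,y),\qquad q_j(t,x,u,y)=(t,\,x+y_j).
$$
Each of these maps is an automorphism of $W$ followed by a projection,
hence it is smooth. Let $\frc_W=\psi^{-1}(\frc)$. By b), for every
$\mu\in\Q_{>0}$ we have
\begin{equation}\label{pull}
\cJ(\frc_W^{r\mu})\cdot\cO_{X\times\{0\}\times\{0\}}=\phi_f^{-1}(I_\mu).
\end{equation}
By the definition of $\phi_f$, the pull-back of $\sigma_i(y_j)$ under
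$\psi$ is congruent to $f_i(t,x+y_j)$ modulo $\fru+\frn^d$. Thus
\begin{equation}\label{taylor}
\frc_W+\fru=\fru+\frn^d+\sum_{j=1}^rq_j^{-1}(\fra).
\end{equation}

To prove i), note that our choice of $d$ and $r$ gives
$$
r(\lambda+\epsilon)\geq\dim S+\frac{r(n-1)}{d}+r\lambda.
$$
We apply (\ref{sum}) to the right-hand side of (\ref{taylor}), with
exponent $\dim S$ for $\fru$, exponent $r(n-1)/d$ for $\frn^d$, and
exponent $\lambda$ for each $q_j^{-1}(\fra)$. Using a), b) and c), we
obtain
$$
\cJ\big(\frc_W^{r(\lambda+\epsilon)}\big)\subseteq
\fru+\frn+\sum_{j=1}^rq_j^{-1}\big(\cJ(\fra^\lambda)\big).
$$
Setting $u=0$ and $y=0$, and using (\ref{pull}), gives i).

To prove ii), let $W'=\{u=0\}=X\times V^r$, and consider the surjective
linear map
$$
q\colon W'\to X_r,\qquad q(t,x,y)=(t,x+y_1,\dots,x+y_r).
$$
By (\ref{taylor}), the ideal $\frc_W\cdot\cO_{W'}$ contains
$q^{-1}(\frb)$, where $\frb\neq 0$ is the ideal in Lemma~\ref{fiber}.
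Properties a) and b) and Theorem~\ref{restr} now give
$$
q^{-1}\big(\cJ(\frb^{r\lambda})\big)\subseteq
\cJ\big((\frc_W\cdot\cO_{W'})^{r\lambda}\big)\subseteq
\cJ(\frc_W^{r\lambda})\cdot\cO_{W'}.
$$
By the lemma, the stalk of the first ideal at the origin contains
$t^{r-1}$. Setting $y=0$, and using (\ref{pull}), gives ii).
\end{proof}

The proposition also locates the zero sets $Z(I_\lambda)\subseteq S$.
For $\sigma\in S$, let $\lct_0(\sigma)$ be the threshold at the origin
of the ideal $(\sigma_0,\dots,\sigma_n)$ on $V$. It belongs to
$\cT_{n-1}\cup\{\infty\}$, being the threshold of this ideal on a small
neighborhood of the origin.

\begin{corollary}\label{zeros}
For every $\lambda\in\Q_{>0}$, we have
$$
Z(I_\lambda)\subseteq\{\sigma\in S\mid\lct_0(\sigma)\leq\lambda\}
\subseteq Z(I_{\lambda+\epsilon}).
$$
\end{corollary}

\begin{proof}
Apply the proposition to $f(t,x)=\sigma(x)$. In this case
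$\lct_0(\fra)=\lct_0(\sigma)$, and $\phi_f$ maps the whole $t$-axis to
$\sigma$. If $I_\lambda$ vanishes at $\sigma$, then
$\phi_f^{-1}(I_\lambda)$ vanishes on the $t$-axis, and so its stalk at
the origin contains no power of $t$. By ii), we have
$\lct_0(\sigma)\leq\lambda$. If $\lct_0(\sigma)\leq\lambda$, then
$\cJ(\fra^\lambda)$ vanishes at the origin, and i) shows that
$I_{\lambda+\epsilon}$ vanishes at $\sigma$.
\end{proof}

We can now show that $\cT_n$ is discrete inside the gaps of $\cT_{n-1}$.

\begin{proposition}\label{gap}
Let $n\geq 2$, and let $c$ and $\epsilon$ be positive rational numbers.
If $\cT_{n-1}\cap[c-3\epsilon,c+3\epsilon]=\emptyset$, then
$\cT_n\cap(c-\epsilon,c+\epsilon)$ is finite.
\end{proposition}

\begin{proof}
Since $0\in\cT_{n-1}$, we have $c>3\epsilon$. We carry out the above
construction for this $\epsilon$. By hypothesis,
$\lct_0(\sigma)\leq c+3\epsilon$ implies
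$\lct_0(\sigma)\leq c-2\epsilon$. Corollary~\ref{zeros} therefore gives
$Z(I_{c+3\epsilon})\subseteq Z(I_{c-\epsilon})$. By the Nullstellensatz,
there is $N\geq 1$ such that
\begin{equation}\label{null}
(I_{c-\epsilon})^N\subseteq I_{c+3\epsilon}.
\end{equation}
Fix an integer $\ell\geq rN/\epsilon$.

Let $c'\in\cT_n\cap(c-\epsilon,c+\epsilon)$. As $c'\notin\cT_{n-1}$,
Proposition~\ref{poly} gives a nonzero ideal
$\fra=(f_0,\dots,f_n)\subseteq\frm$ with $\lct_0(\fra)=c'$. By
Proposition~\ref{key} and (\ref{null}), we have in $\cO_{X,0}$
$$
t^{rN}\in\phi_f^{-1}(I_{c-\epsilon})^N\subseteq
\phi_f^{-1}(I_{c+3\epsilon})\subseteq\cJ(\fra^{c+2\epsilon}).
$$
The same argument applies after permuting the variables in $f$. Hence
$x_i^{rN}\in\cJ(\fra^{c+2\epsilon})\cdot\cO_{X,0}$ for $1\leq i\leq n$.

Choose a divisor $E$ over $X$ whose center contains the origin, with
$A(E)=c'\cdot\ord_E(\fra)$. For every $i$, condition (\ref{defJ}) gives
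$$
rN\cdot\ord_E(x_i)>(c+2\epsilon-c')\ord_E(\fra)>\epsilon\cdot\ord_E(\fra).
$$
Thus $\ord_E(\frm^\ell)\geq\ord_E(\fra)$, and so
$$
c'=\lct_0(\fra)\leq\lct_0(\fra+\frm^\ell)\leq
\frac{A(E)}{\ord_E(\fra+\frm^\ell)}=\frac{A(E)}{\ord_E(\fra)}=c'.
$$
Since $\ell$ does not depend on $c'$, Proposition~\ref{finite} leaves
only finitely many possibilities for $c'$.
\end{proof}

The results in the Introduction follow by induction on the dimension.

\begin{proof}[Proof of Theorem~\ref{main1}]
The set $\cT_0=\{0\}$ is closed. For $n\geq 1$ we prove that
\begin{equation}\label{acc}
\text{every accumulation point of $\cT_n$ lies in $\cT_{n-1}$.}
\end{equation}
Since $\cT_{n-1}\subseteq\cT_n$, this implies that $\cT_n$ is closed.
The case $n=1$ is clear, as $\cT_1=\{0\}\cup\{1/m\mid m\geq 1\}$.

Suppose that $n\geq 2$, and let $\gamma\geq 0$ be a real number outside
$\cT_{n-1}$. The set $\cT_{n-1}$ contains $0$, and it is closed by
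induction. Hence there are positive rational numbers $c$ and $\epsilon$
such that $|\gamma-c|<\epsilon$ and $[c-3\epsilon,c+3\epsilon]$ does not
meet $\cT_{n-1}$. By Proposition~\ref{gap}, $\gamma$ is not an
accumulation point of $\cT_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
One implication follows from (\ref{acc}). For the other we use the
standard example. Let $c=\lct(\fra)$, where $\fra$ is a proper ideal on
a smooth variety $Z$ of dimension $n-1$. Put $\fra_m=\fra+(t^m)$ on
$Z\times\A^1$. It is enough to show that $\lct(\fra_m)=c+\frac1m$ for
every $m\geq 1$.

This is clear if $\fra=0$, so assume that $\fra\neq 0$. By (\ref{sum}),
the ideal $\cJ(\fra_m^{c+1/m})$ is contained in the proper ideal
$\cJ(\fra^c)+(t)$, hence $\lct(\fra_m)\leq c+\frac1m$. On the other
hand, if $Y$ is a log resolution of $\fra$, then $Y\times\A^1$ is a log
resolution of $t\cdot\fra$, and it shows that the pair
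$(Z\times\A^1,\fra^c\cdot t)$ is log canonical. Every divisor $E$ over
$Z\times\A^1$ therefore satisfies
$$
A(E)\geq c\cdot\ord_E(\fra)+\ord_E(t)\geq
\Big(c+\frac1m\Big)\ord_E(\fra_m),
$$
which gives the opposite inequality.
\end{proof}

\section{Comments on the argument}

\begin{remark}
The fiber power enters for the following reason. The map $\phi_f$ need
not be smooth, and adding the variables $u$ to make it smooth costs
$\dim S$ in the exponent. The $r$ copies of $V$ share the same parameter
$\sigma$, so this cost is paid once while the exponent is multiplied by
$r$. The resulting error in $\lambda$ is $\dim(S)/r$. The price is the
factor $t^{r-1}$, which is harmless because it does not depend on $f$.
\end{remark}

\begin{remark}
Assertion (\ref{acc}) is Koll\'ar's refinement mentioned in the
Introduction. In particular, no number outside $\cT_{n-1}$ is a point of
accumulation from below of $\cT_n$. The argument does not exclude
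increasing sequences with limit in $\cT_{n-1}$, so it does not reprove
the ACC Conjecture, for which we refer to \cite{dFEM1}.
\end{remark}

\end{document}
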